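\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\T}{\mathsf{T}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bGamma}{\boldsymbol{\Gamma}}
\newcommand{\bSigma}{\boldsymbol{\Sigma}}
\newcommand{\dto}{\xrightarrow{\,d\,}}
\newcommand{\pto}{\xrightarrow{\,p\,}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\re}{Re}

\title{Null distribution of single-regression Granger causality estimators\\ by orthogonal projection}
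\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gutknecht and Barnett that the single-regression Granger causality estimator has a generalised $\chi^2$ limit under the null hypothesis. We obtain the same explicit parameters under the same assumptions, both in the time domain and on a frequency band. The reduced model is handled by orthogonal projection alone: we need no state-space model, Riccati equation or spectral factorisation of a subprocess, and no derivatives with respect to the model parameters. The argument also proves their conjecture that the time-domain weights are at most $1$, and carries over to conditional causality in the time domain.
\end{abstract}

\section{Introduction}

Following \citet{Granger1969}, one time series is said to cause another if its past improves the prediction of the other. \citet{Geweke1982,Geweke1984} measured the improvement by comparing the residuals of a full and a reduced vector autoregression (VAR), and his measure is now in routine use in econometrics and neuroscience. If the two regressions are fitted separately at a common order, the classical $\chi^2$ theory applies \citep{Wilks1938}. The reduced model, however, generally has infinite order. This has led to the \emph{single-regression} (SR) estimator, for which only the full model is fitted and the reduced model is computed from it \citep{Dhamala2008,BarnettSeth2014,BarnettSeth2015,Solo2016}.

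The asymptotic null distribution of the SR estimator was found by \citet{GB2019,GB2023}\footnote{Theorem numbers, and all comparisons with their proof, refer to the 2019 preprint. We have not consulted the full text of the journal version.}. They embed the VAR in a state-space model and express the reduced residuals covariance through a discrete algebraic Riccati equation. They then lower the dimension of that equation, argue that its solution is analytic in the parameters, calculate a Hessian, and apply a second-order Delta Method. A second Hessian calculation deals with frequency bands.

Our starting point is their formula $\Sigma^\R=\Sigma_{xx}+A_{xy}\Pi A_{xy}^\T$ for the reduced residuals covariance. The small coefficient block $A_{xy}$ already appears twice in it, so all that is needed of $\Pi$ is its continuity and its value under the null hypothesis. Both are easy to obtain if $\Pi$ is \emph{defined} as a prediction error covariance, which is the usual meaning of a Riccati solution in Kalman filtering. The formula itself then becomes an instance of Pythagoras' theorem.

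The separate ingredients are known. Granger causality was written in terms of partial covariances by \citet{BBS2009}, and \citet{Xiao2019} study its expression in terms of VAR coefficients. \citet{Cattafesta2026} derive a single-lag version of the formula above by projection, and use the fact that further conditioning shrinks a partial covariance. Monotonicity of prediction errors in the spectral density is classical \citep[for the scalar case see][Prop.~3.1]{BG2022}, and our decorrelation of the residuals is the normalisation of \citet{Geweke1982}. What we add is their combination into a proof of the limit theorem; each is proved below in the form required.

Section~\ref{sec:prelim} fixes definitions and states the one statistical result that we import, the asymptotic normality of VAR coefficient estimates. Section~\ref{sec:main} derives the two limit theorems and the bound on the weights; the proof of the main theorem consists of Section~\ref{sec:time} and the short Appendix~\ref{app:cont}. In Section~\ref{sec:disc} we compare the two proofs and treat the conditional case.

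\section{Preliminaries}\label{sec:prelim}

\textit{Notation:} We write $\T$ for transpose, $*$ for conjugate transpose, $|\cdot|$ for determinant (or Lebesgue measure of a set), and $\preceq$ for the positive-semidefinite order. All processes have mean zero and finite variance, and $L$ is the lag operator. For a process $V_t$ and model order $p$, we put $V_t^-=[V_{t-1}^\T\,\ldots\,V_{t-p}^\T]^\T$. The \emph{residual} of a random vector $V$ on a closed linear space $\cH$ of random variables is $V$ minus its componentwise orthogonal projection on $\cH$. The covariance matrix of the residual is the \emph{partial covariance} $\cov(V|\cH)$. For a constant vector $a$, therefore,
\begin{equation}\label{eq:inf}
a^\T\cov(V|\cH)\,a=\inf_{h\in\cH}\var\big(a^\T V-h\big).
\end{equation}

\subsection{Generalised \texorpdfstring{$\chi^2$}{chi-squared} distributions}

For a real symmetric matrix $P$, the distribution of $Z^\T PZ$ with $Z\sim\cN(0,\Omega)$ is denoted by $\chi^2(P,\Omega)$. If a matrix $G$ has $m$ independent $\cN(0,\Omega)$ rows, then stacking the rows shows that
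\begin{equation}\label{eq:gchi}
\tr\big(GPG^\T\big)\sim\chi^2(I_m\otimes P,\,I_m\otimes\Omega).
\end{equation}
Diagonalising $\Omega^{1/2}P\Omega^{1/2}$, we see that this is a weighted sum of independent $\chi^2(m)$ variables, whose weights are the eigenvalues of $\Omega P$.

\subsection{VAR modelling}

An $n$-dimensional VAR($p$) model with parameters $\theta=(A,\Sigma)$, $A=[A_1\ldots A_p]$, is
\begin{equation}\label{eq:var}
\Phi(L)U_t=\eps_t,\qquad \Phi(z)=I-\sum_{k=1}^pA_kz^k,
\end{equation}
where $\eps_t$ is white noise with covariance $\Sigma$. The parameter space $\Theta$ is the open set on which $\Sigma$ is positive-definite and $\Phi$ is \emph{stable}, that is, invertible for all $z$ in the closed unit disc. The power series of $\Phi(z)^{-1}$ then has geometrically decaying coefficients, and the stationary solution is $U_t=\Phi(L)^{-1}\eps_t$. In particular, $\eps_t$ is orthogonal to the past of $U_t$. With transfer function $\Psi(\omega)=\Phi(e^{-i\omega})^{-1}$, the spectral density $S$ satisfies
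\begin{equation}\label{eq:spec}
S(\omega)=\Psi(\omega)\Sigma\Psi(\omega)^*,\qquad
\mathbb{E}\big[U_tU_{t-k}^\T\big]=\frac1{2\pi}\int_0^{2\pi}S(\omega)e^{ik\omega}\,d\omega .
\end{equation}
It is positive-definite, and jointly continuous in $(\omega,\theta)$. The matrix $\bGamma=\cov(U_t^-)$ is positive-definite, and is the unique solution of the Lyapunov equation
\begin{equation}\label{eq:lyap}
\bGamma-\bA\bGamma\bA^\T=\bSigma,
\end{equation}
where $\bA$ is the companion matrix of $A$ and $\bSigma=\operatorname{diag}(\Sigma,0,\ldots,0)$.

\subsection{Granger-Geweke causality}

Split $U_t=[X_t^\T\;Y_t^\T]^\T$ into parts of dimensions $n_x$ and $n_y$, and partition all matrices accordingly. We write $A_{xy}=[A_{1,xy}\ldots A_{p,xy}]$, likewise for the other blocks, and $\Sigma_{yy|x}=\Sigma_{yy}-\Sigma_{yx}\Sigma_{xx}^{-1}\Sigma_{xy}$. Let $\cH_t$ be the closed linear span of the components of $X_{t-1},X_{t-2},\ldots$. The reduced residuals covariance and the Granger causality from $Y$ to $X$ are
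\begin{equation}\label{eq:F}
\Sigma^\R=\cov(X_t|\cH_t),\qquad F(\theta)=\log\frac{|\Sigma^\R|}{|\Sigma_{xx}|}.
\end{equation}
The spectral causality \citep{Geweke1982} and its band-limited average \citep{BarnettSeth2011} are
\begin{equation}\label{eq:f}
f(\omega;\theta)=\log\frac{|S_{xx}(\omega)|}{\big|S_{xx}(\omega)-\Psi_{xy}(\omega)\Sigma_{yy|x}\Psi_{xy}(\omega)^*\big|},\qquad
f(\cF;\theta)=\frac1{|\cF|}\int_\cF f(\omega;\theta)\,d\omega,
\end{equation}
where $\cF\subseteq[0,2\pi]$ is any measurable set of positive measure. The null hypothesis is $\theta\in\Theta_0=\{\theta\in\Theta:A_{xy}=0\}$.

\subsection{Single-regression estimation}

Let $\hat\theta=(\hat A,\hat\Sigma)$ be the least-squares (Gaussian maximum-likelihood) estimate from a sample of length $N$. The SR estimators are $F(\hat\theta)$ and $f(\cF;\hat\theta)$. Like \citet{GB2019}, we take the following large-sample result as given:
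\begin{equation}\label{eq:clt}
\hat\theta\pto\theta,\qquad \sqrt N(\hat A-A)\dto\cN\big(0,\Sigma\otimes\bGamma^{-1}\big),
\end{equation}
where $\hat A-A$ is read row by row. It holds for every stable VAR($p$) whose residuals are Gaussian or, more generally, independent and continuously distributed with bounded fourth moments \citep[Secs.~3.2 and 3.4]{Lutkepohl2005}. We use nothing else about the data or the estimator. Since $\Theta$ is open, $\hat\theta\in\Theta$ with probability tending to $1$, and the SR estimators may be defined arbitrarily on the complementary event.

Let $\Omega=[\bGamma^{-1}]_{yy}$ be the submatrix of $\bGamma^{-1}$ indexed by the components of $Y_t^-$. For $\theta\in\Theta_0$, the $xy$ block of \eqref{eq:clt} says that
\begin{equation}\label{eq:G}
G_N:=\sqrt N\,\Sigma_{xx}^{-1/2}\hat A_{xy}\dto G,\qquad\text{where $G$ has $n_x$ independent $\cN(0,\Omega)$ rows.}
\end{equation}

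\section{Asymptotic null distribution of the SR estimators}\label{sec:main}

The reduced model will enter only through the error in estimating the last $p$ values of $Y$ from the whole past of $X$:
\begin{equation}\label{eq:Pi}
\Pi(\theta)=\cov\big(Y_t^-\,\big|\,\cH_t\big).
\end{equation}
We need one technical fact about this matrix.

\begin{proposition}\label{prop:cont}
The function $\Pi$ is continuous on $\Theta$.
\end{proposition}

The reason is that a small relative change in the spectral density makes at most the same relative change in every variance, and hence in the infimum \eqref{eq:inf}. Appendix~\ref{app:cont} gives the proof.

\subsection{The time-domain estimator}\label{sec:time}

\textit{Step 1: an exact formula.} For any $\theta\in\Theta$, the $x$-component of \eqref{eq:var} is
\[
X_t=A_{xx}X_t^-+A_{xy}Y_t^-+\eps_{xt}.
\]
The first term has components in $\cH_t$, and the last is orthogonal to both $\cH_t$ and $Y_t^-$. So if $R_t$ is the residual of $Y_t^-$ on $\cH_t$, the residual of $X_t$ is the orthogonal sum $A_{xy}R_t+\eps_{xt}$. Taking covariances,
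\begin{equation}\label{eq:exact}
\Sigma^\R=\Sigma_{xx}+A_{xy}\Pi(\theta)A_{xy}^\T,\qquad
F(\theta)=\log\big|I+\Sigma_{xx}^{-1}A_{xy}\Pi(\theta)A_{xy}^\T\big|.
\end{equation}

\medskip\noindent
\textit{Step 2: the value of $\Pi$ under the null.} From now on let $\theta\in\Theta_0$. Then $\Phi$ is block-triangular, so $\Phi_{xx}$ and $\Phi_{yy}$ are stable. Put $K=\Sigma_{yx}\Sigma_{xx}^{-1}$ and $\eta_t=\eps_{yt}-K\eps_{xt}$. This is white noise with covariance $\Sigma_{yy|x}$, orthogonal to $\eps_{xs}$ for every $s$. The model reads
\[
\Phi_{xx}(L)X_t=\eps_{xt},\qquad
\Phi_{yy}(L)Y_t=\eta_t+\big[K\Phi_{xx}(L)-\Phi_{yx}(L)\big]X_t .
\]
Let $W_t=\Phi_{yy}(L)^{-1}\eta_t$. By the first equation $X$ is a filter of $\eps_x$, so $W$ is orthogonal to $X$ at all lags. By the second, $Y_t-W_t$ is a filter of $X_t,X_{t-1},\ldots$, so $Y_t^--W_t^-$ has components in $\cH_t$. Hence $R_t=W_t^-$, and
\begin{equation}\label{eq:null}
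\Pi(\theta)=\cov(W_t^-)=:\bGamma_{yy|x}.
\end{equation}
Since $W$ is the VAR($p$) with parameters $(A_{yy},\Sigma_{yy|x})$, this matrix is positive-definite and is determined by the corresponding instance of \eqref{eq:lyap},
\begin{equation}\label{eq:lyapy}
\bGamma_{yy|x}-\bA_{yy}\bGamma_{yy|x}\bA_{yy}^\T=\bSigma_{yy|x}.
\end{equation}

\medskip\noindent
\textit{Step 3: the limit.} Evaluating \eqref{eq:exact} at $\hat\theta$ gives $F(\hat\theta)=\log|I+M|$, where $M=\hat\Sigma_{xx}^{-1}\hat A_{xy}\Pi(\hat\theta)\hat A_{xy}^\T$. We have $\hat\Sigma_{xx}\pto\Sigma_{xx}$ and $\hat A_{xy}=O_p(N^{-1/2})$, while $\Pi(\hat\theta)\pto\bGamma_{yy|x}$ by Proposition~\ref{prop:cont} and \eqref{eq:null}. Thus $M=O_p(N^{-1})$. Since $\log|I+M|=\tr M+O(\|M\|^2)$ for small $M$, it follows from \eqref{eq:G} that
\[
NF(\hat\theta)=N\tr M+o_p(1)=\tr\big(G_N\bGamma_{yy|x}G_N^\T\big)+o_p(1)\dto\tr\big(G\,\bGamma_{yy|x}G^\T\big).
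\]
In view of \eqref{eq:gchi}, we have proved the main theorem.

\begin{theorem}[{\citealp[Theorem~1]{GB2019}}]\label{thm:time}
For every $\theta\in\Theta_0$, as $N\to\infty$,
\[
NF(\hat\theta)\dto\chi^2\big(I_{n_x}\otimes\bGamma_{yy|x},\;I_{n_x}\otimes[\bGamma^{-1}]_{yy}\big),
\]
where $\bGamma$ and $\bGamma_{yy|x}$ solve the Lyapunov equations \eqref{eq:lyap} and \eqref{eq:lyapy}.\hfill$\blacksquare$
\end{theorem}

The weights of this distribution are the eigenvalues $\lambda_1,\ldots,\lambda_{pn_y}$ of $\Omega\bGamma_{yy|x}$. By block inversion, $\Omega^{-1}$ is the partial covariance of $Y_t^-$ given the $p$ lags $X_t^-$. By \eqref{eq:null}, $\bGamma_{yy|x}$ is the partial covariance of the same vector given \emph{all} lags of $X_t$. Enlarging the space in \eqref{eq:inf} can only lower the infimum, so $\bGamma_{yy|x}\preceq\Omega^{-1}$, that is, $\Omega^{1/2}\bGamma_{yy|x}\Omega^{1/2}\preceq I$. This settles Conjecture~1 of \citet{GB2019}.

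\begin{corollary}\label{cor:weights}
For every $\theta\in\Theta_0$, the eigenvalues of $[\bGamma^{-1}]_{yy}\bGamma_{yy|x}$ satisfy $0<\lambda_i\le1$.\hfill$\blacksquare$
\end{corollary}

Consequently, a test which rejects when $NF(\hat\theta)$ exceeds the $1-\alpha$ quantile of the ordinary $\chi^2(pn_xn_y)$ distribution has limiting Type~I error rate at most $\alpha$.

\subsection{The band-limited spectral estimator}\label{sec:band}

Here too the factor $A_{xy}$ can be extracted exactly. Evaluate $\Phi$ at $z=e^{-i\omega}$, and let $J=[e^{-i\omega}I_{n_y}\,\ldots\,e^{-ip\omega}I_{n_y}]^\T$, so that $\Phi_{xy}=-A_{xy}J$. The $xy$ block of $\Phi\Psi=I$ is then
\[
\Phi_{xx}\Psi_{xy}=A_{xy}J\Psi_{yy}.
\]
In a neighbourhood of the true parameter $\theta\in\Theta_0$, the matrix $\Phi_{xx}$ is invertible for all $\omega$. Multiply both matrices in the ratio \eqref{eq:f} by $\Phi_{xx}$ on the left and $\Phi_{xx}^*$ on the right. For parameters in this neighbourhood we obtain
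\begin{equation}\label{eq:exactf}
f=-\log\big|I-D^{-1}A_{xy}PA_{xy}^\T\big|,\qquad
D=\Phi_{xx}S_{xx}\Phi_{xx}^*,\qquad
P=J\Psi_{yy}\Sigma_{yy|x}\Psi_{yy}^*J^*.
\end{equation}
At $\theta$ itself we have $\Psi_{xy}=0$, $\Psi_{xx}=\Phi_{xx}^{-1}$ and $\Psi_{yy}=\Phi_{yy}^{-1}$. Hence $D=\Sigma_{xx}$, and $P$ is the matrix $\bS_{yy|x}(\omega)$ with blocks
\begin{equation}\label{eq:bS}
\big[\bS_{yy|x}(\omega)\big]_{k\ell}=e^{-i\omega(k-\ell)}\,\Phi_{yy}^{-1}\Sigma_{yy|x}\big(\Phi_{yy}^{-1}\big)^*,\qquad k,\ell=1,\ldots,p.
\end{equation}
As $D$ and $P$ are jointly continuous in frequency and parameter, their values at $\hat\theta$ converge in probability to their values at $\theta$, uniformly on $[0,2\pi]$. The expansion of Step~3, applied to \eqref{eq:exactf}, therefore gives
\[
\sup_\omega\Big|Nf(\omega;\hat\theta)-\tr\big(G_N\bS_{yy|x}(\omega)G_N^\T\big)\Big|\pto0 .
\]
Because $G_N$ is real and $\bS_{yy|x}(\omega)$ is Hermitian, only the real part of the latter contributes to the trace. Averaging over $\cF$ and using \eqref{eq:G} and \eqref{eq:gchi}, we arrive at the second theorem.

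\begin{theorem}[{\citealp[Theorem~2]{GB2019}}]\label{thm:band}
For every $\theta\in\Theta_0$ and every $\cF\subseteq[0,2\pi]$ of positive measure, as $N\to\infty$,
\[
Nf(\cF;\hat\theta)\dto\chi^2\big(I_{n_x}\otimes\re\bS_{yy|x}(\cF),\;I_{n_x}\otimes[\bGamma^{-1}]_{yy}\big),
\]
where $\bS_{yy|x}(\cF)$ is the average over $\cF$ of the matrix \eqref{eq:bS}.\hfill$\blacksquare$
\end{theorem}

\subsection{Worked example: the bivariate VAR(1)}\label{sec:example}

Take $n_x=n_y=p=1$ and $a_{xy}=0$, using lower case for scalars. The process $W$ of Step~2 is an AR(1), so $\bGamma_{yy|x}=\sigma_{yy|x}/(1-a_{yy}^2)$. With the value of $\Omega$ found in Appendix~\ref{app:example}, Theorem~\ref{thm:time} gives $NF(\hat\theta)\dto\lambda\,\chi^2(1)$, where
\begin{equation}\label{eq:lambda}
\frac1\lambda=1+\frac{\sigma_{xx}}{\sigma_{yy|x}}\left(\frac{d}{1-a_{xx}a_{yy}}\right)^{2},\qquad
d=a_{yx}+\frac{\sigma_{xy}}{\sigma_{xx}}(a_{yy}-a_{xx}).
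\end{equation}
The bound of Corollary~\ref{cor:weights} is thus attained, precisely when $d=0$.

\section{Discussion}\label{sec:disc}

\subsection{Comparison with the Delta Method proof}

The proof of \citet{GB2019} needs $F$ to be twice differentiable, and so needs an equation for $\Sigma^\R$ that can be differentiated. In the present proof, Step~1 takes the place of the state-space model and its two Riccati equations. Proposition~\ref{prop:cont} takes the place of analyticity, and Step~2 identifies the Lyapunov solution directly as the covariance of an explicit process. The Hessians and the second-order Delta Method reduce to $\log|I+M|\approx\tr M$.

One could also pass from Theorem~\ref{thm:band} to Theorem~\ref{thm:time} through the identity $f([0,2\pi];\theta)=F(\theta)$ of \citet{Geweke1982}. That identity rests on the matrix Kolmogorov--Szeg\H{o} formula and on a further stability condition, and we have not used it.

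\subsection{Extension to the conditional case}

\citet{GB2019} outline an extension to conditional causality, by way of a more complicated Riccati equation. Let $U_t=[X_t^\T\;Y_t^\T\;Z_t^\T]^\T$, and let $\cH_t$ now be spanned by the past of both $X_t$ and $Z_t$. Then \eqref{eq:F} defines the conditional causality $F_{Y\to X|Z}$ of \citet{Geweke1984}. The additional term $A_{xz}Z_t^-$ in Step~1 has components in $\cH_t$, so \eqref{eq:exact} still holds. Step~3 and the proofs of Proposition~\ref{prop:cont} and of the bound $\lambda_i\le1$ go through with $(X,Z)$ as the conditioning process. Hence, when $A_{xy}=0$,
\[
NF_{Y\to X|Z}(\hat\theta)\dto\chi^2\big(I_{n_x}\otimes\Pi(\theta),\;I_{n_x}\otimes[\bGamma^{-1}]_{yy}\big),
\]
with all weights at most $1$. Only the closed form of Step~2 is lost, since $Y$ may drive $Z$.

\subsection{Concluding remarks}

The ordinary $\chi^2$ limit fails for the SR estimator because two different prediction problems are involved. The sampling error of $\hat A_{xy}$ is governed by the prediction of $Y_t^-$ from $p$ lags of $X_t$, whereas its effect on $F$ is governed by prediction from all lags. The weights $\lambda_i$ compare the two errors. As in the original theorems, we have assumed a known, finite model order. We have not considered estimators based on fitted state-space models, or conditional causality in the frequency domain.

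\appendix
\bigskip
\noindent\textbf{\Large Appendices}

\section{Proof of Proposition~\ref{prop:cont}}\label{app:cont}

Fix $\theta\in\Theta$ and $0<\delta<1$. Since $S$ is positive-definite and jointly continuous, and $[0,2\pi]$ is compact, every $\theta'$ close enough to $\theta$ satisfies
\begin{equation}\label{eq:sandwich}
(1-\delta)S(\omega;\theta)\preceq S(\omega;\theta')\preceq(1+\delta)S(\omega;\theta)\qquad\text{for all }\omega.
\end{equation}
By \eqref{eq:spec}, a finite linear combination $\sum_kc_k^\T U_{t-k}$ has variance $\frac1{2\pi}\int_0^{2\pi}c(\omega)^*S(\omega)c(\omega)\,d\omega$, where $c(\omega)=\sum_kc_ke^{ik\omega}$. So its variance under $\theta'$ lies between $1-\delta$ and $1+\delta$ times its variance under $\theta$. By \eqref{eq:inf}, $a^\T\Pi a$ is the infimum of the variances of the finite combinations $a^\T Y_t^--\sum_{k=1}^mb_k^\T X_{t-k}$, over all $m$ and all $b_1,\ldots,b_m$. This family of coefficients does not depend on the parameter, so the bounds pass to the infimum for every $a$:
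\[
(1-\delta)\Pi(\theta)\preceq\Pi(\theta')\preceq(1+\delta)\Pi(\theta).
\]
As $\delta$ is arbitrary, $\Pi$ is continuous at $\theta$.\hfill$\blacksquare$

\section{The weight for the bivariate VAR(1)}\label{app:example}

In the setting of Section~\ref{sec:example}, the process $Y'_t=Y_t-KX_t$ satisfies $Y'_t=a_{yy}Y'_{t-1}+dX_{t-1}+\eta_t$. Stationarity gives $\gamma=\var(X_t)$, $r=\mathbb{E}[X_tY'_t]$ and $q=\var(Y'_t)$ in turn:
\[
\gamma=\frac{\sigma_{xx}}{1-a_{xx}^2},\qquad
r=\frac{a_{xx}d\gamma}{1-a_{xx}a_{yy}},\qquad
q=\frac{\sigma_{yy|x}+d^2\gamma+2a_{yy}dr}{1-a_{yy}^2}.
\]
Since $Y_t$ and $Y'_t$ have the same residual on $X_t$,
\[
\Omega^{-1}=q-\frac{r^2}\gamma=\frac1{1-a_{yy}^2}\left[\sigma_{yy|x}+\frac{\sigma_{xx}d^2}{(1-a_{xx}a_{yy})^2}\right],
\]
and division by $\bGamma_{yy|x}$ yields \eqref{eq:lambda}.

\begin{thebibliography}{99}

\bibitem[Babayan and Ginovyan(2022)]{BG2022}
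Babayan, N.~M. and Ginovyan, M.~S. (2022).
Asymptotic behavior of the prediction error for stationary sequences.
arXiv:2210.06603.

\bibitem[Barnett et~al.(2009)]{BBS2009}
Barnett, L., Barrett, A.~B., and Seth, A.~K. (2009).
Granger causality and transfer entropy are equivalent for Gaussian variables.
\emph{Phys. Rev. Lett.}, 103(23):238701.

\bibitem[Barnett and Seth(2011)]{BarnettSeth2011}
Barnett, L. and Seth, A.~K. (2011).
Behaviour of Granger causality under filtering: Theoretical invariance and practical application.
\emph{J. Neurosci. Methods}, 201(2):404--419.

\bibitem[Barnett and Seth(2014)]{BarnettSeth2014}
Barnett, L. and Seth, A.~K. (2014).
The MVGC multivariate Granger causality toolbox: A new approach to Granger-causal inference.
\emph{J. Neurosci. Methods}, 223:50--68.

\bibitem[Barnett and Seth(2015)]{BarnettSeth2015}
Barnett, L. and Seth, A.~K. (2015).
Granger causality for state-space models.
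\emph{Phys. Rev. E}, 91(4):040101(R).

\bibitem[Cattafesta et~al.(2026)]{Cattafesta2026}
Cattafesta, L., Dawson, S.~T.~M., and Srivastava, A. (2026).
Correlation-induced suppression of Granger causality and Gaussian transfer entropy.
arXiv:2610.32867.

\bibitem[Dhamala et~al.(2008)]{Dhamala2008}
Dhamala, M., Rangarajan, G., and Ding, M. (2008).
Estimating Granger causality from Fourier and wavelet transforms of time series data.
\emph{Phys. Rev. Lett.}, 100:018701.

\bibitem[Geweke(1982)]{Geweke1982}
Geweke, J. (1982).
Measurement of linear dependence and feedback between multiple time series.
\emph{J. Am. Stat. Assoc.}, 77(378):304--313.

\bibitem[Geweke(1984)]{Geweke1984}
Geweke, J. (1984).
Measures of conditional linear dependence and feedback between time series.
\emph{J. Am. Stat. Assoc.}, 79(388):907--915.

\bibitem[Granger(1969)]{Granger1969}
Granger, C.~W.~J. (1969).
Investigating causal relations by econometric models and cross-spectral methods.
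\emph{Econometrica}, 37(3):424--438.

\bibitem[Gutknecht and Barnett(2019)]{GB2019}
Gutknecht, A.~J. and Barnett, L. (2019).
Sampling distribution for single-regression Granger causality estimators.
arXiv:1911.09625.

\bibitem[Gutknecht and Barnett(2023)]{GB2023}
Gutknecht, A.~J. and Barnett, L. (2023).
Sampling distribution for single-regression Granger causality estimators.
\emph{Biometrika}, 110(4):933--952.

\bibitem[L\"utkepohl(2005)]{Lutkepohl2005}
L\"utkepohl, H. (2005).
\emph{New Introduction to Multiple Time Series Analysis}.
Springer-Verlag, Berlin.

\bibitem[Solo(2016)]{Solo2016}
Solo, V. (2016).
State-space analysis of Granger-Geweke causality measures with application to fMRI.
\emph{Neural Comput.}, 28(5):914--949.

\bibitem[Wilks(1938)]{Wilks1938}
Wilks, S.~S. (1938).
The large-sample distribution of the likelihood ratio for testing composite hypotheses.
\emph{Ann. Math. Stat.}, 9(1):60--62.

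\bibitem[Xiao et~al.(2019)]{Xiao2019}
Xiao, Y., Li, S., and Zhou, D. (2019).
Representing conditional Granger causality by vector auto-regressive parameters.
\emph{Commun. Math. Sci.}, 17(5):1353--1386.

\end{thebibliography}

\end{document}
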